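\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hess}{{\rm Hess}\,}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\qed}{\hfill$\square$\vspace{1.5ex}}

\begin{document}
\title{Uniqueness of the curve shortening flow of properly embedded curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a properly embedded curve in a complete surface of constant
curvature has at most one uniformly proper evolution by curve shortening flow.
Nothing is assumed about the curvature of the curves or the shape of their
ends, and the initial curve may be merely continuous provided that it has zero
area. In particular, the uniqueness in the Euclidean plane conjectured by
Peachey holds for every such initial curve. The proof combines a maximum
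principle at infinity, obtained from the ambient distance function, with a
minimax for generating functions.
\end{abstract}

\section{Introduction}

The Cauchy problem for the curve shortening flow asks for a family of curves
that starts at a given one and moves with normal velocity equal to its
curvature. For closed embedded plane curves it was solved by Gage and Hamilton
\cite{GH} and Grayson \cite{Gr}. For noncompact curves, solutions exist with
almost no restriction at infinity. Ecker and Huisken \cite{EH} obtained them
for all locally Lipschitz entire graphs, and Chou and Zhu \cite{CZ} for all
complete embedded curves that divide the plane into two regions of infinite
area. Whether the initial curve determines the solution is a more delicate
question. For the heat equation without growth conditions the answer is
negative.

Uniqueness has been established under two kinds of hypotheses. The first
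concerns the shape of the curve. Chou and Zhu \cite{CZ} treated curves whose
ends are graphs over half-lines, and entire graphs of arbitrary growth were
treated by Barles, Biton and Ley \cite{BBL} and by Daskalopoulos and S\'aez
\cite{DS}. The second concerns its curvature, which is bounded in the work of
Chen and Yin \cite{CY} and has controlled growth in that of Lee and Ma
\cite{LM}.

More recently, Peachey \cite{Pe} proposed to replace all such hypotheses by
properness. He calls a solution \emph{uniformly proper} if it is proper as a
map of the curve parameter and time together. He constructed a complete
non-flat metric on the plane for which two uniformly proper solutions issue
from the same curve, and he conjectured that this cannot happen for the flat
metric.

A general proper curve is far from the cases above. Its ends may spiral, or
fold back in ever longer and thinner hairpins, so two solutions need not be
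graphs over one another for any positive time. One of its sides may have finite
area, and then the closed curves on that side are poor barriers. To our
knowledge the conjecture has remained open even for smooth initial curves. We
prove it for these (see Corollary \ref{cor} below), and more generally for
simple initial curves of zero area in any complete surface of constant
curvature.

Our starting point is an idea of Al\'{\i}as, Bessa and Dajczer \cite{ABD}, which
builds on \cite{PRS}. On a proper submanifold, a function of the ambient
distance can serve as the exhaustion in the Omori--Yau maximum principle. The
error that it causes is computed from the ambient Hessian, so no control of the
intrinsic geometry is needed. We apply this idea to the area enclosed between
two solutions. For graphs this area is a difference of primitives, and comparing
primitives by means of steep barriers is the method of \cite{BBL}; see also
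Chen and Pang \cite{CP}. For general curves the primitives are multivalued. We
replace them by generating functions \cite{Ch,LS}, and we replace the maximum by
Viterbo's minimax \cite{V2}. The second derivative test then becomes an
inequality between angles at an intersection point of a prescribed index. An
inequality of this kind was used by Thomas and Yau \cite{TY} in their uniqueness
theorem for special Lagrangian submanifolds.

\section{The results}

Let $N$ be a complete Riemannian surface. In what follows, a \emph{uniformly
proper solution} in $N$ is a continuous proper map
$\gamma\colon\R\times[0,T]\to N$ such that each $\gamma(\cdot,t)$ is injective
and such that, for $t>0$, the map $\gamma$ is smooth, $\gamma(\cdot,t)$ is an
immersion and
$$
\langle\partial_t\gamma,\nu\rangle=\kappa.
$$
Here $\nu$ is a unit normal and $\kappa$ is the geodesic curvature with respect
to $\nu$. We write $\Gamma_t=\gamma(\R,t)$.

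\begin{theorem}\label{main}
Let $N$ be a complete surface of constant curvature, and let
$\gamma^1,\gamma^2\colon\R\times[0,T]\to N$ be uniformly proper solutions of the
curve shortening flow. If $\Gamma^1_0=\Gamma^2_0$ and this set has zero area,
then
$$
\Gamma^1_t=\Gamma^2_t\quad\mbox{for all }t\in[0,T].
$$
\end{theorem}

In the Euclidean plane this gives uniqueness for all smooth data, together with
the preservation of symmetries.

\begin{corollary}\label{cor}
Let $\Gamma\subset\R^2$ be a smooth, connected, noncompact, properly embedded
curve. Up to parametrization, there is at most one uniformly proper solution on
$[0,T]$ with $\Gamma_0=\Gamma$. Any similarity of ratio $\lambda$ that preserves
$\Gamma$ maps $\Gamma_t$ onto $\Gamma_{\lambda^2t}$ whenever both are defined.
\end{corollary}

The hypothesis of zero area is the one under which Lauer \cite{La} showed that
the level set flow of a Jordan curve is immediately a smooth curve. Some
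hypothesis on the metric is necessary, by the example in \cite{Pe}. We do not
know whether bounded curvature would suffice, and we do not settle the version
of Peachey's conjecture for symmetric metrics of variable curvature.

\section{The proofs}

We give $\R^2$ the coordinates $(x,y)$ and the area form $dx\wedge dy$, and we
denote the $x$-axis by $L_*$. A smooth function $S(x,\xi)$ on $\R\times\R^{2n}$
\emph{generates} an embedded curve $L\subset\R^2$ if $0$ is a regular value of
$\partial_\xi S$ and $(x,\xi)\mapsto(x,\partial_xS)$ maps
$\{\partial_\xi S=0\}$ diffeomorphically onto $L$. Through this map we regard
$S$ and its derivatives as functions on $L$. Then $dS=y\,dx$ along $L$.

Families depending on $t$ will be continuous and piecewise smooth in $t$, and a
dot denotes the partial derivative in $t$. If $S_t$ generates the curve
$p\mapsto(x(p,t),y(p,t))$, then the form $y\,dx+\dot S\,dt$ is exact in the
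variables $(p,t)$. Hence
\begin{equation}\label{flux}
\partial_p\dot S=x_py_t-y_px_t.
\end{equation}

We quote three results from symplectic topology. The first is the broken
geodesic construction of Chaperon \cite{Ch} and Laudenbach and Sikorav
\cite{LS}.

\begin{theorem}\label{gf}
Let $\phi_t$, $t_0\le t\le t_1$, be a compactly supported Hamiltonian isotopy of
$\R^2$ with $\phi_{t_0}={\rm id}$. For every sufficiently fine partition of
$[t_0,t_1]$ into $n$ intervals, the curves $\phi_t(L_*)$ are generated by
functions
$$
S_t(x,\xi)=|\xi_+|^2-|\xi_-|^2+P_t(x,\xi),\qquad
\xi=(\xi_+,\xi_-)\in\R^n\times\R^n,
$$
where $P$ and each of its derivatives are bounded. The function $S_t$ depends
only on the partition and on the isotopy up to time $t$.
\end{theorem}

Explicitly, the partition writes $\phi_t$ as a product of $n$ maps close to the
identity. These have compactly supported generating functions $g_j$, and
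$$
S_t=\sum_{j=0}^{n-1}\big(y_j(x_{j+1}-x_j)+g_j(x_{j+1},y_j)\big),\qquad x_n=x,
$$
where $\xi$ is obtained from the variables $y_j$ and $x_{j+1}-x_j$ by a linear
change.

Next, let $G=Q+P$ be a function on $\R^m$, where $Q$ is a nondegenerate
quadratic form of index $d$, and $P$ and each of its derivatives are bounded.
For large $r$, consider the chains $Z$ that represent the generator of
$H_d(\R^m,\{Q\le-r\};\Z_2)$, and set
$$
c(G)=\inf_Z\max_ZG.
$$
The second result collects the standard properties of this minimax; see
\cite{V2}.

\begin{theorem}\label{mm}
The number $c(G)$ is a critical value of $G$. If $G$ is a Morse function, it is
the value at a critical point of index $d$. Moreover:
\begin{enumerate}
\item[(a)] $|c(G)-c(G')|\le\sup|G-G'|$ and $c(-G)=-c(G)$.
\item[(b)] $c(G)\le\sup_VG$ for every $d$-dimensional subspace $V$ on which $Q$
is negative definite.
\item[(c)] If $Q(x,\zeta)=-Mx^2+Q'(\zeta)$ with $x\in\R$ and $M>0$, then
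$c(G(x,\cdot))\le c(G)$ for every $x$.
\end{enumerate}
\end{theorem}

Part (c) is seen by intersecting the chains $Z$ with generic hyperplanes
$x={\rm const}$. The third result is an energy estimate of Hofer and Sikorav
\cite[Section 5.6]{HZ}.

\begin{theorem}\label{hofer}
There is a constant $C_0$ with the following property. Every area preserving
diffeomorphism of $\R^2$ supported inside a smooth disk of area $a$ is the
time-one map of a compactly supported Hamiltonian $F_t$ with
$\int_0^1\max|F_t|\,dt\le C_0a$.
\end{theorem}

Indeed, the energy is bounded in \cite{HZ} by a multiple of the squared diameter
of the support, and the disk can be made round by an area preserving
conjugation.

We also use some elementary facts about curves in the plane. Two smooth proper
embeddings of $\R$ into a simply connected domain $\Omega$ that agree outside a
compact interval differ by an isotopy with compact support in $\Omega$. If the
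signed area between them is zero, Moser's argument gives an area preserving
diffeomorphism with compact support in $\Omega$ that carries one curve onto the
other. Finally, suppose that a family of embedded curves coincides with $L_*$
outside a fixed compact set and that $\int y\,dx$ is constant. Then the family
is induced by a compactly supported Hamiltonian isotopy, because the right-hand
side of (\ref{flux}) has a compactly supported primitive.
\vspace{1.5ex}

Our first lemma is a parabolic maximum principle for the minimax. We write
$c^+=\max\{c,0\}$.

\begin{lemma}\label{mp}
Let $G_t=Q+P_t$, $t_0\le t\le t_1$, be a smooth family, where $Q$ is
nondegenerate of index $d$, and $P$ and each of its derivatives are bounded. Let
$\ell\ge0$ be continuous. Suppose that $\dot G_t\le\ell(t)$ at every critical
point of $G_t$ at which $G_t\ge0$ and $\Hess G_t$ has at least $d$ nonpositive
eigenvalues. Then
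$$
c^+(G_{t_1})\le c^+(G_{t_0})+\int_{t_0}^{t_1}\ell(t)\,dt.
$$
\end{lemma}

\noindent{\it Proof:} Choose a ball outside which $|\nabla G_t|\ge1$ for all
$t$, and a cutoff function $\chi$ equal to $1$ near this ball. Set
$G^v_t=G_t+\chi\langle v,\cdot\rangle$ and fix $\varepsilon>0$. For small $v$
all critical points of $G^v_t$ lie in the ball. By compactness, for small $v$ we
also have $\dot G^v_t\le\ell(t)+\varepsilon$ at those of index $d$ where
$G^v_t\ge0$. By the theorems of Sard and Fubini, there are arbitrarily small $v$
such that $G^v_t$ is a Morse function for almost every $t$.

The function $t\mapsto c(G_t^v)$ is Lipschitz by Theorem \ref{mm}(a). Consider a
time at which it is positive and differentiable and at which $G^v_t$ is Morse.
At nearby times the critical points form finitely many smooth nondegenerate
branches, and the minimax is the value on a branch of index $d$. One such branch
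occurs along a sequence of times tending to $t$. Hence the derivative of the
minimax equals $\dot G^v_t$ on this branch, which is at most
$\ell(t)+\varepsilon$. We integrate, and let $v\to0$ and then
$\varepsilon\to0$.\qed

The second lemma translates the condition on the Hessian into an inequality
between angles. It is a form of the known relation between the Morse and Maslov
indices \cite{V1}. For $k\in\R$, let $\sigma_k$ be the increasing homeomorphism
of $\R$ that fixes each point of $\pi/2+\pi\Z$ and satisfies
$\tan\sigma_k(\alpha)=\tan\alpha+k$. Then
\begin{equation}\label{shear}
\sigma_k\circ\sigma_l=\sigma_{k+l},\qquad
|\sigma_k(\alpha)-\alpha|\le\min\{\pi,|k|\}.
\end{equation}

\begin{lemma}\label{angle}
A function $S$ on $\R\times\R^{2n}$ that generates $L$ determines a function
$\alpha\colon L\to\R$, depending continuously on $\Hess S$, with the following
properties.
\begin{enumerate}
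\item[(a)] Modulo $\pi$, $\alpha$ is the angle from the $x$-axis to the tangent
line of $L$.
\item[(b)] Let $S^1,S^2$ be two such functions, and let
$$
G(x,\xi_1,\xi_2)=S^1(x,\xi_1)-S^2(x,\xi_2)-\psi(x).
$$
The critical points of $G$ correspond to the pairs $z_i=(x,y_i)\in L^i$ with
$y_1-y_2=\psi'(x)$. If $\Hess G$ has at least $2n+1$ nonpositive eigenvalues at
such a point, then
$$
\alpha^1(z_1)\le\sigma_{\psi''(x)}(\alpha^2(z_2)).
$$
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} Consider real symmetric matrices of order $1+2n$,
$$
A=\begin{pmatrix}a&u^T\\ u&B\end{pmatrix},\qquad
E=\begin{pmatrix}1&0\\0&0\end{pmatrix},
$$
where $(u\;B)$ has rank $2n$. The Hessian of $S$ at a point of $L$ is such a
matrix $A$. The tangent line of $L$ consists of the vectors
$(\delta x,\,a\,\delta x+u^T\delta\xi)$ with $u\,\delta x+B\,\delta\xi=0$, and
this line depends continuously on $A$.

The eigenvalues of $E+iA$ have nonnegative real part. They do not vanish, since
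a vector in the kernel must have the form $(0,\zeta)$ with $u^T\zeta=0$ and
$B\zeta=0$. Hence the sum $\alpha(A)$ of their arguments, taken in
$[-\pi/2,\pi/2]$, is continuous in $A$.

Suppose that $B$ is invertible of index $j$. The tangent line then has slope
$\mu=a-u^TB^{-1}u$. The substitutions
$\delta\xi\mapsto\delta\xi-\lambda B^{-1}u\,\delta x$, $0\le\lambda\le1$, deform
$A$ into ${\rm diag}(\mu,B)$ without changing $E$ or $\det(E+iA)$. Therefore
\begin{equation}\label{maslov}
\alpha(A)=\arctan\mu+\pi(n-j).
\end{equation}
This proves (a) for invertible $B$, and the general case follows by continuity.

The description of the critical points in (b) is immediate. For the inequality,
replace $B_1$ by $B_1-\varepsilon I$ and $B_2$ by $B_2+\varepsilon I$. This only
decreases $\Hess G$, so by continuity we may assume that $B_1$ and $B_2$ are
invertible. Then $\Hess G$ is congruent to
${\rm diag}(\mu_1-\mu_2-\psi'',B_1,-B_2)$. The last two blocks have
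$2n+j_1-j_2$ negative eigenvalues. Thus either $j_1>j_2$, or $j_1=j_2$ and
$\mu_1\le\mu_2+\psi''$. In both cases (\ref{maslov}) gives the result.\qed

In the next two lemmas $N$ is simply connected of constant curvature $b\le0$,
and $\gamma^1,\gamma^2$ are as in Theorem \ref{main}. We denote by $C_b(r)$ the
curvature of a circle of radius $r$, that is, $C_0(r)=1/r$ and
$C_b(r)=\sqrt{-b}\coth(\sqrt{-b}\,r)$ for $b<0$. We extend $C_b$ to $r<0$ as an
odd function. After composing $\gamma^2$ with a fixed homeomorphism of $\R$ we
have
$$
\gamma^1(\cdot,0)=\gamma^2(\cdot,0)=\gamma_0.
$$
This common parameter serves only to label points. Smoothness always refers to
the original one.

We first unroll polar coordinates separately along the two ends of the curves,
so that the ambient distance becomes a signed coordinate $x$.

\begin{lemma}\label{unroll}
There are $\tau\in(0,T]$, $R_0\ge1$, an open set $\mathcal O\subset\R^2$ and a
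local diffeomorphism $\Pi\colon\mathcal O\to N$ such that:
\begin{enumerate}
\item[(a)] $\mathcal O$ contains $L_*$ and $\{|x|\ge R_0\}$, and meets each
vertical line in an interval.
\item[(b)] The metric induced by $\Pi$ has area form $dx\wedge dy$, and for
$|x|\ge R_0$ it equals
$$
dx^2+\big(dy-C_b(x)\,y\,dx\big)^2.
$$
\item[(c)] On $\R\times[0,\tau]$ the maps $\gamma^1,\gamma^2$ have continuous
lifts to $\mathcal O$ that agree at $t=0$. Along these lifts $x\to\pm\infty$ as
$p\to\pm\infty$, uniformly in $t$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} Identify $N$ with $\R^2$ by normal coordinates. Take a
smooth even function $k>0$ with $xk'(x)>0$ for $x\ne0$ and $k(x)=|x|$ for
$|x|\ge1$. The map
$$
\Phi(x,v)=(x\cos v,\;k(x)\sin v)
$$
has Jacobian $k\cos^2v+xk'\sin^2v$, which is positive on
$\mathcal O_0=\{x\ne0\}\cup\{|v|<\pi/2\}$. On each half-plane $\pm x>0$, it is a
covering of the complement of the segment $\{0\}\times[-k(0),k(0)]$. It maps the
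strip $|v|<\pi/2$ diffeomorphically onto a domain that contains
$\R\times(-k(0),k(0))$.

By the Schoenflies theorem there is an orientation preserving homeomorphism $h$
of the plane with $h(p,0)=\gamma_0(p)$. Its restriction to the closed disk of
radius $3$ extends to a compactly supported homeomorphism $h_1$. The curve
$h_1^{-1}\circ\gamma_0$ meets this disk exactly in the horizontal diameter.
Choose a compactly supported diffeomorphism $\Psi$ whose inverse is uniformly
close to $h_1^{-1}$. Since the $\gamma^i$ are continuous and proper, there is
$\tau>0$ such that for $t\le\tau$ the point $\Psi^{-1}(\gamma^i(p,t))$ is within
$k(0)/2$ of $(p,0)$ when $|p|\le2$, and is outside the unit disk when $|p|\ge2$.

We lift the part $|p|\le2$ through the strip and the parts $\pm p\ge2$ through
the two coverings. This gives lifts under $\Psi\circ\Phi$, and they satisfy (c)
by properness. Let $J(x,v)\,dx\wedge dv$ be the area form induced on
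$\mathcal O_0$, and replace $v$ by the coordinate $y=\int_0^vJ(x,v')\,dv'$. This
defines $\mathcal O$ and $\Pi$. For large $|x|$ the induced metric is
$dx^2+f(x)^2dv^2$, with $f>0$ and $f'/f=C_b$. There $y=fv$, and (b)
follows.\qed

From now on $\gamma^1,\gamma^2,\gamma_0$ denote the lifts, which are again
injective at each time. The last lemma extends long arcs of them to curves that
have generating functions.

\begin{lemma}\label{complete}
Let $X>0$ and $0<\delta<\tau$. Choose $I=[-p_0,p_0]$ such that
$\pm x(\gamma^i(p,t))>X$ for $\pm p\ge p_0$ and $t\in[0,\tau]$. There are
$s\in(0,\delta)$ and compactly supported Hamiltonian isotopies
$\phi^1_t,\phi^2_t$, $s-2\le t\le\tau$, starting at the identity, such that:
\begin{enumerate}
\item[(a)] $\phi^1_t=\phi^2_t$ for $t\le s-1$.
\item[(b)] On $[s-1,s]$ the isotopy $\phi^1_t$ is constant, and $\phi^2_t$ has a
Hamiltonian $F_t$ with $\int_{s-1}^s\max|F_t|\,dt\le\delta$.
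\item[(c)] For $t\in[s,\tau]$ the curve $L^i_t=\phi^i_t(L_*)$ contains the arc
$\gamma^i(I,t)$, and the rest of $L^i_t$ lies in $\{|x|>X\}$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} By a \emph{completion} of $\gamma^i$ at a time $t>0$ we
mean a smooth embedding $\R\to\R^2$ that equals $\gamma^i(\cdot,t)$ on $I$,
satisfies $\pm x>X$ for $\pm p\ge p_0$, and is the standard parametrization of
$L_*$ outside a compact interval. Completions exist. Indeed, take $X'$ larger
than $|x|$ on both sets $\gamma^i(I\times[0,\tau])$ and such that $\pm X'$ are
regular values of $x$ on the curve. Follow the curve in both directions until it
first reaches $x=\pm X'$, and continue it by graphs over $\pm x\ge X'$.

We begin with the choice of $s$. The parameters at which $\gamma_0$ first
reaches $x=\pm X'$ are monotone functions of $X'$. Fix a sequence $s\to0$, and
fix a point $X'$ of continuity of these two functions such that $\pm X'$ are
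regular values of $x$ on all the curves $\gamma^i(\cdot,s)$. The corresponding
parameters of $\gamma^i(\cdot,s)$ then converge to those of $\gamma_0$.

Let $\Lambda$ be the arc of $\gamma_0$ between these parameters, continued by
graphs of smooth functions over $\pm x\ge X'$ that vanish for large $|x|$. We can
choose completions $\Lambda^i_s$ at time $s$ that coincide with $\Lambda$ in
$|x|\ge X'+1/2$ and, suitably parametrized, converge uniformly to $\Lambda$.
Each point off $\Lambda$ is eventually on the same side of $\Lambda^1_s$ as of
$\Lambda^2_s$. Since $\Lambda$ has zero area, the signed area between
$\Lambda^1_s$ and $\Lambda^2_s$ tends to zero. We make it equal to zero by
adding to one of the graphs a bump over $(X',X'+1/2)$, whose height tends to
zero with $s$.

The arc $\Lambda\cap\{|x|\le X'+1\}$ has zero area, so it lies in a bounded open
topological disk $D$ of area less than $\delta/C_0$. Fix $s<\delta$ so small
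that $D$ contains the two arcs $\Lambda^i_s\cap\{|x|<X'+1\}$. They are properly
embedded in one component $\Omega$ of
$D\setminus(\Lambda\cap\{|x|\ge X'+1\})$, and they agree near their ends. The
complement of this open set in the sphere is connected, so $\Omega$ is simply
connected. Hence $\Lambda^1_s$ is carried onto $\Lambda^2_s$ by an area
preserving diffeomorphism with compact support in $\Omega$, and Theorem
\ref{hofer} provides the isotopy in (b).

Adding the same bump to both curves, far from $D$, we arrange that
$\int y\,dx=0$ on them. Now join $L_*$ to $\Lambda^1_s$ by a compactly supported
isotopy, and keep $\int y\,dx=0$ by means of a bump of variable height placed
beyond its support. This gives the isotopy in (a).

For (c), note first that any two completions of $\gamma^i$ at the same time $t$
are joined by a smooth path of completions. After an interpolation near the
endpoints of $I$ we may assume that they agree near $I$. Their right tails are
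then properly embedded in one component of $\{x>X\}\setminus\gamma^i(I,t)$ and
agree near their ends. This component is simply connected because the arc
$\gamma^i(I,t)$ meets $\{x\le X\}$, so the tails are isotopic in it. The same
holds for the left tails.

Fix a cutoff function $\chi$ equal to $1$ near $I$. Call a map
$e\colon\R\to\R^2$ \emph{admissible at $t$} if $e+\chi\gamma^i(\cdot,t)$ is a
completion at time $t$. A compact smooth family of maps admissible at $t$
remains admissible at all nearby times. Hence there are a partition
$s=t_0<\dots<t_l=\tau$ and maps $e_j$ admissible on all of $[t_{j-1},t_j]$. Let
$e_0$ correspond to $\Lambda^i_s$. Join $e_{j-1}$ to $e_j$ by a path admissible
at $t_{j-1}$, and traverse this path during a sufficiently short time after
$t_{j-1}$. We obtain a family of completions on $[s,\tau]$ that starts at
$\Lambda^i_s$. A distant bump again keeps $\int y\,dx=0$, and then the family is
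induced by a compactly supported Hamiltonian isotopy.\qed

\noindent{\it Proof of Theorem \ref{main}:} The surface $N$ is noncompact, so
its curvature $b$ is nonpositive. Both solutions lift to uniformly proper
solutions in the universal cover with the same initial curve. Thus we may assume
that $N$ is simply connected. By properness, the set of times at which
$\Gamma^1_t=\Gamma^2_t$ is closed, and at any such time the hypotheses of the
theorem hold again. It is therefore enough to prove equality on the interval
$[0,\tau]$ of Lemma \ref{unroll}. We work in $\mathcal O$ with the induced
metric.
\vspace{1ex}

We first integrate the equation once. Let $\{e_1,e_2\}$ be the positive
orthonormal frame in which $e_2$ is a positive multiple of $\partial_y$, and let
$\eta=\langle\nabla e_1,e_2\rangle$. Since the curvature is constant,
$d\eta=-b\,dx\wedge dy$. As $\mathcal O$ is simply connected,
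$$
\eta=b\,y\,dx+dw
$$
for some $w\in C^\infty(\mathcal O)$. On $|x|\ge R_0$, in the notation of the
proof of Lemma \ref{unroll}, we have $\eta=f'dv=d(f'v)+b\,y\,dx$. Thus
$w-C_b(x)y$ is constant on each of the half-planes $\pm x\ge R_0$. If $\theta$
is a continuous determination of the angle from $e_1$ to the tangent line of a
curve, then $d\theta+\eta$ is its geodesic curvature times its length element.
Hence our solutions satisfy
\begin{equation}\label{flow}
x_py_t-y_px_t=\partial_p(\theta+w)+b\,y\,x_p.
\end{equation}

The angle $\theta$ is related to the Euclidean angle $\alpha$ by
$\theta=\Theta(z,\alpha)$, where $\Theta$ is smooth on $\mathcal O\times\R$ and
increasing in $\alpha$, and
$$
\Theta(z,\alpha+\pi)=\Theta(z,\alpha)+\pi,\qquad\Theta(z,\pi/2)=\pi/2.
$$
For $|x|\ge R_0$, Lemma \ref{unroll}(b) gives
$\Theta(z,\cdot)=\sigma_{-C_b(x)y}$.
\vspace{1ex}

Next we estimate the error caused by a function $\psi(x)$. Suppose that
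$z_i=(x,y_i)\in\gamma^i(\R\times[0,\tau])$ and $\alpha_i\in\R$ satisfy
\begin{equation}\label{contact}
y_1-y_2=\psi'(x),\qquad\alpha_1\le\sigma_{\psi''(x)}(\alpha_2).
\end{equation}
Set $\theta_i=\Theta(z_i,\alpha_i)$ and
$$
\mathcal E=\theta_1-\theta_2+w(z_1)-w(z_2).
$$
If $|x|\ge R_0$, then (\ref{shear}) yields
$\theta_1\le\sigma_{\psi''-C_b\psi'}(\theta_2)$, and so
$$
\mathcal E\le\min\{\pi,|\psi''-C_b\psi'|\}+C_b\psi'.
$$
Here $\psi''$ and $C_b\psi'$ are the eigenvalues of the ambient Hessian of
$\psi$. As in \cite{ABD}, the error is controlled by this Hessian, and the
curvature of the curves does not appear. If $|x|\le R_0$, then the vertical
segment from $z_1$ to $z_2$ lies in a fixed compact subset of $\mathcal O$, over
which $\Theta$ and $w$ have bounded derivatives. Consequently there is a
constant $C>0$, independent of $\psi$, such that
\begin{equation}\label{error}
\mathcal E\le C(|\psi'|+|\psi''|)\quad\mbox{for all }x,\qquad
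\mathcal E\le\pi+C|\psi'|\quad\mbox{for }|x|\ge R_0.
\end{equation}

Now fix $R>R_0$ and $0<\delta<\tau$, and apply Lemma \ref{complete} with
$X=R+C\tau+1$. Let $S^i_t$ be the generating functions of $\phi^i_t(L_*)$ given
by Theorem \ref{gf} for a common partition, so that $S^1_{s-1}=S^2_{s-1}$. Let
$\alpha^i$ be the angles given by Lemma \ref{angle}. We normalize $S^i_t$ by
adding a function of $t$ that vanishes at $t=s-1$. By (\ref{flux}), this can be
done so that, along the generated curves,
\begin{equation}\label{first}
\dot S^1=0,\qquad|\dot S^2|=|F_t|\qquad\mbox{for }s-1\le t\le s.
\end{equation}
For $t\ge s$, equations (\ref{flux}) and (\ref{flow}) show that
$\dot S^i-\Theta(\cdot,\alpha^i)-w-bS^i$ is constant along $\gamma^i(I,t)$.
Solving a linear ordinary differential equation for the added function, we
obtain
\begin{equation}\label{second}
\dot S^i=\Theta(\cdot,\alpha^i)+w+bS^i\quad\mbox{on }\gamma^i(I,t),
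\qquad s\le t\le\tau.
\end{equation}

To construct the exhaustion, choose $Y$ such that $2|y|<Y$ on all the curves
$L^i_t$ with $s\le t\le\tau$. Take a smooth nondecreasing function $g$ with
$g=0$ on $(-\infty,0]$ and $g'\ge Y$ on $[1,\infty)$, and set
$$
\psi_t(x)=\rho_t(x)+g\big(|x|-R-C(\tau-t)\big),\qquad
\rho_t(x)=\pi e^{(3C+1)t}\,\frac{1+x^2}{1+R^2}.
$$
We have $|\rho'|+|\rho''|\le3\rho$, and $\rho\ge\pi$ for $|x|\ge R$. The term
involving $g$ vanishes for $|x|\le R$, and its time derivative is $C$ times the
absolute value of its space derivative. Therefore
\begin{equation}\label{barrier}
\dot\psi\ge C(|\psi'|+|\psi''|)\quad\mbox{for }|x|\le R,\qquad
\dot\psi\ge\pi+C|\psi'|\quad\mbox{for }R\le|x|\le X.
\end{equation}
Moreover, $\pm\psi'\ge Y$ for $\pm x\ge X$. Using a monotone cutoff on
$X\le|x|\le X+1$, we change $\psi$ into $Mx^2$ for $|x|\ge X+1$. If $M$ is
large, this preserves the last inequality and the positivity of $\psi$. For
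$s-1\le t\le s$ we put $\psi_t=\psi_s$.
\vspace{1ex}

Consider the functions
$$
G_t(x,\xi_1,\xi_2)=S^1_t(x,\xi_1)-S^2_t(x,\xi_2)-\psi_t(x),
\qquad s-1\le t\le\tau,
$$
whose quadratic part has index $d=2n+1$. We claim that
\begin{equation}\label{claim}
c(G_t)\le\delta\qquad\mbox{for }s\le t\le\tau.
\end{equation}

At $t=s-1$ we use the $d$-dimensional subspace on which $x$ is arbitrary and
$$
\xi_1=((1-\varepsilon)\zeta_+,(1+\varepsilon)\zeta_-),\qquad
\xi_2=((1+\varepsilon)\zeta_+,(1-\varepsilon)\zeta_-),\qquad\zeta\in\R^{2n},
$$
where $\varepsilon>0$. The quadratic part restricts to
$-Mx^2-4\varepsilon|\zeta|^2$. Since $S^1_{s-1}=S^2_{s-1}$ and $\psi\ge0$, on
this subspace
$$
G_{s-1}\le-4\varepsilon|\zeta|^2+2\varepsilon|\zeta|\sup|\nabla P_{s-1}|
\le\frac{\varepsilon}{4}\sup|\nabla P_{s-1}|^2.
$$
Letting $\varepsilon\to0$, we get $c(G_{s-1})\le0$ from Theorem \ref{mm}(b).
Then (\ref{first}) and Lemma \ref{mp}, with $\ell(t)=\max|F_t|$, give
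$c(G_s)\le\delta$.

For $t\ge s$, take a critical point of $G_t$ at which $G_t\ge0$ and the Hessian
has at least $d$ nonpositive eigenvalues. By Lemma \ref{angle} it corresponds to
points $z_i\in L^i_t$ that satisfy (\ref{contact}) with
$\alpha_i=\alpha^i(z_i)$. Since $|\psi'(x)|=|y_1-y_2|<Y$, we have $|x|<X$, and
hence $z_i\in\gamma^i(I,t)$. It follows from (\ref{second}), (\ref{error}),
(\ref{barrier}) and $b\le0$ that
$$
\dot G_t=\mathcal E+b\,(G_t+\psi_t)-\dot\psi_t\le0.
$$
Thus Lemma \ref{mp}, applied with $\ell=0$ on each interval of smoothness,
proves (\ref{claim}). The same argument applies with $S^1$ and $S^2$
interchanged.
\vspace{1ex}

To conclude, fix $t\in(0,\tau]$ and take $\delta<t$. Let $W(x)$ be the minimax
of $S^1_t(x,\xi_1)-S^2_t(x,\xi_2)$ in the variables $(\xi_1,\xi_2)$. By
(\ref{claim}) and Theorem \ref{mm}(c) we have $W\le\delta+\psi_t$. Interchanging
the two solutions and using Theorem \ref{mm}(a), we get the same bound for $-W$.
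Hence
\begin{equation}\label{final}
|W(x)|\le\delta+\frac{2\pi e^{(3C+1)\tau}}{1+R^2}\qquad\mbox{for }|x|\le1.
\end{equation}

Let $U^i$ be a primitive of $y\,dx$ along $\gamma^i(\cdot,t)$, chosen
independently of $R$ and $\delta$. By Sard's theorem and properness, there is a
nontrivial closed interval $K\subset[-1,1]$ over which each of the two curves
consists of finitely many graphs $y=y^i_j(x)$. Denote by $U^i_j(x)$ the value of
$U^i$ on these graphs. Now $W(x)$ is a critical value, and $S^i_t-U^i$ is
constant on $\gamma^i(I,t)$. So there is a constant $q=q(R,\delta)$ such that
for each $x\in K$
$$
W(x)=U^1_j(x)-U^2_l(x)-q\quad\mbox{for some }j,l.
$$
Let $R\to\infty$ and $\delta\to0$. By (\ref{final}) the constants $q$ remain
bounded, so a subsequence tends to some $q_0$. Then $K$ is the union of the
finitely many closed sets $\{U^1_j-U^2_l=q_0\}$. One of these contains an
interval, and differentiating there gives $y^1_j=y^2_l$.

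We have shown that $\Gamma^1_t$ and $\Gamma^2_t$ have an arc in common. Locally
the solutions are graphs that solve a parabolic equation with analytic
coefficients, so they are real analytic in the space variable for $t>0$
\cite{Fr}. Two connected, properly embedded analytic curves with a common arc
coincide. Therefore $\Gamma^1_t=\Gamma^2_t$.\qed

\noindent{\it Proof of Corollary \ref{cor}:} A smooth curve has zero area, so
uniqueness follows from Theorem \ref{main}. If $A$ is a similarity of ratio
$\lambda$ with $A(\Gamma)=\Gamma$, then $A(\gamma(p,t/\lambda^2))$ is another
uniformly proper solution that starts at $\Gamma$. Hence
$A(\Gamma_t)=\Gamma_{\lambda^2t}$.\qed

\end{document}
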